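\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Catex}{\mathbf{Cat}^{ex}_{\infty}}
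\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\UK}{\mathrm{UK}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{A direct proof of the axioms for universal coarse $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke and Cisinski that controlled objects in an additive category define an equivariant coarse homology theory with values in non-commutative motives. Excision is obtained by cutting a bounded controlled chain complex along a subspace. The argument uses no Karoubi filtrations, no quotients of additive categories and no idempotent completions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains a new proof that the universal coarse $K$-theory of an additive category satisfies the axioms of an equivariant coarse homology theory.

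Let $G$ be a group and $\bA$ a small additive category. Bunke and Cisinski \cite{BC} consider the composition
\[
\UK\cX^G_{\bA}\colon G\BC\xrightarrow{\bV^G_{\bA}}\Add\xrightarrow{\Ch^b(-)_\infty}\Catex\xrightarrow{\cU_{loc}}\cM_{loc}\ .
\]
The first functor sends a $G$-bornological coarse space to its additive category of equivariant controlled $\bA$-objects. The second forms bounded chain complexes and inverts the homotopy equivalences. The third is the universal localizing invariant of Blumberg, Gepner and Tabuada \cite{BGT}. We prove the main result of \cite{BC}, with no additional hypotheses:

\begin{theorem}[Theorem \ref{main}]\label{intro}
For all $G$ and $\bA$, the functor $\UK\cX^G_{\bA}$ is an equivariant coarse homology theory.
\end{theorem}

The substantial axiom is excision for a complementary pair $(Z,\cY)$ on a space $X$. The proof in \cite{BC} follows that of Bunke, Engel, Kasprowski and Winges \cite{BEKW} for $K$-theory, as does Caputi's proof for cyclic homology \cite{Cap}. One exhibits two Karoubi filtrations, forms their additive quotients, and constructs an equivalence between these quotients. One must then relate the additive quotients to the Verdier quotients which $\cU_{loc}$ sees. For this \cite{BC} invokes Schlichting's localization theorem \cite[Prop.~2.6]{Sch}, after a reduction to idempotent complete categories which needs lemmas of its own.

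Our observation is that the two Verdier quotients are easier to compare than to compute. Let $C$ be a bounded controlled complex and $Y$ a member of $\cY$. Take the part of $C$ over $Y$ in the top degree, and thicken $Y$ once at each step down. The result is a subcomplex $C'$ supported near $Y$. For large $Y$ the quotient $C/C'$ is supported on $Z$, and this gives essential surjectivity of the comparison functor. For large $Y$ the subcomplex $C'$ also absorbs any given map into $C$ from a complex supported on $\cY$, and this gives full faithfulness. Thus this one construction (Lemma \ref{cut}) and a standard criterion (Proposition \ref{criterion}) replace all the steps listed above. The same criterion supplies the additivity needed for flasque spaces.

\begin{rem}
The ingredients are classical; our contribution is their combination into this proof. Cutting complexes along growing neighbourhoods is Ranicki's algebraic transversality \cite[\S4]{Ran}. Degreewise constructions of this kind also occur in the proofs of the localization theorems in \cite{CP,Sch}. The criterion for full faithfulness goes back to Verdier \cite{Ver}, see \cite[Prop.~10.2.6]{KS}, and an abstract excision theorem of the same shape, due to Vogel and Bihler, is \cite[Thm.~2]{Bih}. Excision by a direct comparison of localizations is known for other categories of controlled objects: for retractive spaces \cite{Wei,BKW}, by way of fibration and approximation theorems, and for categories built from sheaves with values in an $\infty$-category \cite{BCKW}. For the three remaining axioms we use the same geometric constructions as \cite{BEKW,BC}.
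\end{rem}

Section \ref{sec:cat} contains the categorical part of the argument and Section \ref{sec:coarse} the geometric part. From \cite{BC} we take only definitions. The results used without proof are the general facts (F1)--(F4) below and the existence of $\cU_{loc}$. None of them concerns coarse spaces or filtrations of additive categories.

\section{Localizing invariants of additive categories}\label{sec:cat}

\subsection{Localizing invariants}

We model $\infty$-categories by quasi-categories and do not distinguish small from essentially small categories. We write $\Catex$ for the $\infty$-category of small stable $\infty$-categories and exact functors. A full stable subcategory is not required to be closed under equivalences. We use the following facts.

\begin{enumerate}
\item[(F1)] The cofibre $\cD/\cN$ in $\Catex$ of the inclusion of a full stable subcategory has as its homotopy category the Verdier quotient $\Ho(\cD)/\Ho(\cN)$ \cite[Prop.~5.14]{BGT}. By the calculus of fractions \cite[Ch.~7 and 10]{KS}, this gives
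\[
\Hom_{\Ho(\cD/\cN)}(B,C)\cong\colim_{s\colon C\to C_s}\Hom_{\Ho(\cD)}(B,C_s)\ .
\]
The index category is filtered. It is the full subcategory of $\Ho(\cD)_{C/}$ on the morphisms whose fibre is equivalent to an object of $\cN$.
\item[(F2)] A morphism in $\Catex$ which induces an equivalence of homotopy categories is an equivalence \cite[Cor.~5.11]{BGT}.
\item[(F3)] The union of a filtered system of stable quasi-categories along exact inclusions is its colimit in $\Catex$. Indeed, filtered colimits of quasi-categories compute colimits in $\Cat_\infty$, and $\Catex$ is closed under filtered colimits in $\Cat_\infty$ \cite[Prop.~1.1.4.6]{HA}.
\end{enumerate}

For the rest of the paper we fix a cocomplete stable $\infty$-category $\cM$ and a functor $H\colon\Catex\to\cM$ with two properties:
\begin{enumerate}
\item[(L1)] We have $H(0)\simeq0$, and $H(\cN)\to H(\cD)\to H(\cD/\cN)$ is a cofibre sequence for every full stable subcategory $\cN$ of $\cD$.
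\item[(L2)] $H$ preserves filtered colimits.
\end{enumerate}
Both are part of the definition of a localizing invariant in \cite[\S8]{BGT}. In particular we may take $H=\cU_{loc}$.

Consider a square of inclusions of full stable subcategories of a small stable $\infty$-category $\cD$:
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{\cD_0\ar[r]\ar[d]&\cD_1\ar[d]\\ \cD_2\ar[r]&\cD}
\end{gathered}
\end{equation}

\begin{prop}\label{criterion}
Suppose that the following hold in $\Ho(\cD)$.
\begin{enumerate}
\item[(a)] Every object $C$ lies in a distinguished triangle $C'\to C\to C''$ with $C'$ in $\cD_2$ and $C''$ in $\cD_1$.
\item[(b)] Every morphism from an object of $\cD_2$ to an object of $\cD_1$ factors through an object of $\cD_0$.
\end{enumerate}
Then $\cD_1/\cD_0\to\cD/\cD_2$ is an equivalence, and $H$ sends \eqref{square} to a push-out square.
\end{prop}

\begin{proof}
We may close the subcategories under equivalences. By (F2) we can argue in homotopy categories. The morphism $C\to C''$ in (a) becomes invertible modulo $\cD_2$, so the functor is essentially surjective.

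Let $B$ and $C$ be in $\cD_1$. By (F1), the morphisms $B\to C$ modulo $\cD_2$ form a colimit over the filtered category of all $s\colon C\to C_s$ with fibre in $\cD_2$. The morphisms in $\Ho(\cD_1/\cD_0)$ form the same colimit, taken over the full subcategory of those $s$ with fibre in $\cD_0$. (For such $s$ the object $C_s$ lies in $\cD_1$.) It suffices to show that this subcategory is cofinal, that is, that every $s$ maps to one of its objects.

Let $g\colon N\to C$ be the fibre of $s$. By (b) it factors as $N\to N_0\to C$ with $N_0$ in $\cD_0$. Let $t\colon C\to C_t$ be the cofibre of $N_0\to C$. Then $t$ has fibre in $\cD_0$, and $t$ factors through $s$ because $tg=0$. This proves the first assertion. The second follows from (L1), by comparing horizontal cofibres.
\end{proof}

\subsection{Chain complexes}

For a small additive category $\bB$, let $\bD(\bB)$ be the dg-nerve of the dg-category of bounded chain complexes in $\bB$. Its vertices are the complexes and its edges are the chain maps. A general simplex consists of finitely many complexes and finitely many graded maps between them, subject to certain equations.

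\begin{enumerate}
\item[(F4)] The quasi-category $\bD(\bB)$ is stable, and its homotopy category is the usual triangulated category of bounded complexes and homotopy classes of chain maps \cite[\S1.3.1 and Prop.~1.3.2.10]{HA}. The natural functor $\Ch^b(\bB)\to\bD(\bB)$ is a localization at the homotopy equivalences \cite[Prop.~1.3.4.5]{HA}.
\end{enumerate}

So $\bD\colon\Add\to\Catex$ is a model for $\Ch^b(-)_\infty$. It preserves finite products and full faithfulness, and it sends isomorphic additive functors to equivalent exact functors. As usual, degreewise split short exact sequences of complexes give distinguished triangles. We put $h:=H\circ\bD$.

Let $\bB$ be a small additive category.

\begin{kor}\label{swindle}
If there is an additive functor $S\colon\bB\to\bB$ with $\id\oplus S\cong S$, then $h(\bB)\simeq0$.
\end{kor}

\begin{proof}
Proposition \ref{criterion} applies to the two factors of $\bD(\bB\times\bB)=\bD(\bB)\times\bD(\bB)$, with $\cD_0=0$. Hence the two inclusions induce an equivalence $h(\bB)\oplus h(\bB)\simeq h(\bB\times\bB)$, whose inverse is necessarily induced by the two projections. Under this equivalence the functor $(\id,S)\colon\bB\to\bB\times\bB$ induces the morphism with components $\id$ and $h(S)$, and $\oplus\colon\bB\times\bB\to\bB$ induces the fold map. So in the group of endomorphisms of $h(\bB)$ in $\Ho(\cM)$ we have
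\[
\id+h(S)=h(\id\oplus S)=h(S)\ .
\]
Therefore the identity of $h(\bB)$ is zero.
\end{proof}

\section{The equivariant coarse homology theory}\label{sec:coarse}

\subsection{Coarse homology theories}

We recall the definitions of \cite{BEKW,BC}. A $G$-bornological coarse space is a $G$-set $X$ with a bornology and a coarse structure $\cC$, both preserved by $G$. The poset $\cC^G$ of invariant entourages must be cofinal in $\cC$. Moreover, for every entourage $U$ and bounded set $B$, the thickening
\[
U[B]:=\{x\in X\mid (x,b)\in U\text{ for some }b\in B\}
\]
must be bounded. The morphisms of $G\BC$ are the equivariant, controlled and proper maps. Two morphisms $f,f'\colon X\to X'$ are \emph{close} if $\{(f'(x),f(x))\mid x\in X\}$ is an entourage. Invariant subsets carry the induced structures.

A \emph{big family} $\cY=(Y_i)_{i\in I}$ is a filtered family of invariant subsets such that every thickening $U[Y_i]$ lies in some $Y_j$. If $Z$ is an invariant subset with $Z\cup Y_i=X$ for some $i$, then $(Z,\cY)$ is a \emph{complementary pair}.

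The space $X$ is \emph{flasque} if it has an endomorphism $f$ with three properties: $f$ is close to $\id_X$; the set $\bigcup_{n\in\nat}(f^n\times f^n)(U)$ is an entourage for every entourage $U$; and for every bounded $B$ there is an $n$ with $f^n(X)\cap GB=\emptyset$.

\begin{ddd}\label{axioms}
A functor $E\colon G\BC\to\cM$ is an \emph{equivariant coarse homology theory} if the following conditions hold for every $X$.
\begin{enumerate}
\item (Coarse invariance) $E$ inverts the projection $\{0,1\}_{max,max}\otimes X\to X$. Here $\{0,1\}_{max,max}$ has the maximal structures and the trivial action, and $\otimes$ is the product set with the structures generated by products of entourages and of bounded sets.
\item (Excision) For every complementary pair $(Z,\cY)$ on $X$, the square
\begin{equation}\label{mv}
\begin{gathered}
\xymatrix{\colim_{i}E(Z\cap Y_i)\ar[r]\ar[d]&E(Z)\ar[d]\\ \colim_{i}E(Y_i)\ar[r]&E(X)}
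\end{gathered}
\end{equation}
is a push-out. Equivalently, it induces an equivalence of horizontal cofibres.
\item (Vanishing on flasques) If $X$ is flasque, then $E(X)\simeq0$.
\item ($u$-continuity) The morphism $\colim_{U\in\cC^G}E(X_U)\to E(X)$ is an equivalence. Here $X_U$ is obtained from $X$ by replacing $\cC$ with the coarse structure generated by $U$.
\end{enumerate}
\end{ddd}

\subsection{Controlled objects and controlled complexes}

Let $\hat\bA$ be the Ind-completion of $\bA$, and let $X$ be in $G\BC$. We abbreviate $\bV:=\bV^G_{\bA}$.

An object of $\bV(X)$ is a triple $(M,\phi,\rho)$, usually written $M$. It consists of an object $M$ of $\hat\bA$, an action $\rho$ of $G$ on $M$, and a finitely additive measure $\phi$ on the subsets of $X$ with values in the idempotents of $M$. These satisfy
\[
\phi(Y)\phi(Y')=\phi(Y\cap Y')\ ,\qquad \phi(gY)=\rho(g)\phi(Y)\rho(g)^{-1}\ .
\]
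Write $M(Y)$ for the image of $\phi(Y)$, and $M_x:=M(\{x\})$. One requires that $\bigoplus_{x\in X}M_x\to M$ is an isomorphism. One also requires, for every bounded $B$, that $M(B)$ lies in $\bA$ and that $\supp(M):=\{x\mid M_x\neq0\}$ meets $B$ in a finite set.

A morphism $a\colon M\to M'$ in $\hat\bA$ is determined by its matrix entries $a_{x,y}\colon M_y\to M'_x$, since each $M_y$ is compact. The morphisms of $\bV(X)$ are the equivariant $a$ for which $\supp(a):=\{(x,y)\mid a_{x,y}\neq0\}$ is an entourage. A morphism $f$ in $G\BC$ induces the functor $f_*$ with $f_*(M,\phi,\rho):=(M,\phi\circ f^{-1},\rho)$ and $f_*a:=a$.

We record four consequences of the definitions. The subsets $Y$ and $Y'$ of $X$ are assumed to be invariant.
\begin{enumerate}
\item[(V1)] The idempotent $\phi(Y)$ is equivariant and has diagonal support. So $M(Y)$, with the measure $\phi(Y\cap-)$, is an object of $\bV(X)$ with support $\supp(M)\cap Y$, and $M\cong M(Y)\oplus M(X\setminus Y)$ in $\bV(X)$.
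\item[(V2)] If $\supp(a)\subseteq U$ and $U[Y]\subseteq Y'$, then $a$ maps $M(Y)$ into $M'(Y')$. Indeed, all matrix entries of $\phi'(X\setminus Y')\,a\,\phi(Y)$ vanish.
\item[(V3)] The inclusion of $Y$ identifies $\bV(Y)$ with the full subcategory of $\bV(X)$ of objects supported on $Y$. Indeed, these are the objects with $\phi(X\setminus Y)=0$, and morphisms between them have support in $Y\times Y$.
\item[(V4)] If $f$ and $f'$ are close, then $f_*\cong f'_*$. The isomorphism is $\id_M\colon f_*M\to f'_*M$, whose support lies in $\{(f'(x),f(x))\mid x\in X\}$.
\end{enumerate}

We write $\bD(X):=\bD(\bV(X))$. By (V3), $\bD(Y)$ is the full stable subcategory of $\bD(X)$ of complexes whose terms are supported on $Y$.

Let $C$ be a bounded complex in $\bV(X)$, and let $Y$ be an invariant subset of $X$.

\begin{lem}\label{cut}
There are an entourage $W$ and invariant subsets $T_n$ with $Y\subseteq T_n\subseteq W[Y]$ such that the summands $C'_n:=C_n(T_n)$ form a subcomplex $C'$ of $C$. There is a distinguished triangle $C'\to C\to C''$ in which $C''$ is supported on $X\setminus Y$.
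\end{lem}

\begin{proof}
Choose $p\le q$ such that $C$ is concentrated in the degrees $p,\dots,q$. Choose an invariant entourage $U$ which contains the diagonal and the supports of the finitely many non-zero differentials $C_n\to C_{n-1}$. Put $W:=U^{q-p}$ and
\[
T_n:=U^{q-n}[Y]\qquad(p\le n\le q)\ ,
\]
where $U^0$ is the diagonal. In all other degrees put $T_n:=Y$. By (V2) the differential maps $C_n(T_n)$ into $C_{n-1}(T_{n-1})$, so $C'$ is a subcomplex. By (V1) its inclusion is degreewise split, and the quotient complex has the terms $C''_n=C_n(X\setminus T_n)$.
\end{proof}

We call $C'$ a \emph{cut of $C$ along $Y$}.

\subsection{Verification of the axioms}

We consider the functor
\[
E:=h\circ\bV\colon G\BC\to\cM\ ,\qquad E(X)=H(\bD(X))\ .
\]
For $H=\cU_{loc}$ it is $\UK\cX^G_{\bA}$, by (F4).

\begin{theorem}\label{main}
The functor $E$ is an equivariant coarse homology theory.
\end{theorem}

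The next four lemmas establish the four conditions of Definition \ref{axioms}, and so prove the theorem.

\begin{lem}
$E$ is coarsely invariant.
\end{lem}

\begin{proof}
The projection $\pi$ has the section $\iota(x):=(0,x)$, and $\iota\pi$ is close to the identity. By (V4), $\pi_*$ is an equivalence of additive categories.
\end{proof}

\begin{lem}
$E$ satisfies excision.
\end{lem}

\begin{proof}
Let $(Z,\cY)$ be a complementary pair on $X$. Consider the square \eqref{square} with
\[
\cD:=\bD(X)\ ,\quad \cD_1:=\bD(Z)\ ,\quad \cD_2:=\bigcup_{i\in I}\bD(Y_i)\ ,\quad \cD_0:=\bigcup_{i\in I}\bD(Z\cap Y_i)\ .
\]
By (F3) and (L2), its image under $H$ is \eqref{mv}. We check the two conditions of Proposition \ref{criterion}. Since $\cY$ is big, every cut along a member of $\cY$ lies in $\cD_2$.

(a) Choose $i$ with $Z\cup Y_i=X$. Given a complex $C$, cut it along $Y_i$. Then $C'$ lies in $\cD_2$, and $C''$ is supported on $X\setminus Y_i\subseteq Z$.

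(b) Let $g\colon N\to C$ be a chain map, with $N$ supported on $Y_i$ for some $i$ and $C$ supported on $Z$. Choose an entourage $U$ containing the supports of the finitely many non-zero $g_n$, and an index $j$ with $U[Y_i]\subseteq Y_j$. Let $C'$ be a cut of $C$ along $Y_j$. By (V2), $g_n$ maps $N_n=N_n(Y_i)$ into $C_n(Y_j)\subseteq C'_n$. So $g$ factors through the subcomplex $C'$. This complex is supported both on $Z$ and on a member of $\cY$, hence it lies in $\cD_0$.
\end{proof}

\begin{lem}
$E$ vanishes on flasque spaces.
\end{lem}

\begin{proof}
Let $f$ be as in the definition of flasqueness of $X$. Define
\[
S(M):=\bigoplus_{n\in\nat}f^n_*M\ ,\qquad S(a):=\bigoplus_{n\in\nat}a\ ,
\]
where the sum is formed in $\hat\bA$ and carries the summandwise measure and action. It is the sum of its parts over the points of $X$, because each $f^n_*M$ is. A bounded set $B$ misses $f^n(X)$ for all large $n$, so only finitely many summands are non-zero over $B$. Hence $S(M)(B)$ lies in $\bA$ and $\supp(S(M))\cap B$ is finite. The support of $S(a)$ lies in the entourage $\bigcup_n(f^n\times f^n)(\supp(a))$. Thus $S$ is an additive endofunctor of $\bV(X)$.

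Splitting off the summand $n=0$ gives $S\cong\id\oplus f_*S$, and $f_*\cong\id$ by (V4). Corollary \ref{swindle} now gives $E(X)\simeq0$.
\end{proof}

\begin{lem}
$E$ is $u$-continuous.
\end{lem}

\begin{proof}
The definition of the objects of $\bV(X)$ does not involve the coarse structure. So $\bV(X_U)$ is a subcategory of $\bV(X)$ with the same objects. A simplex of $\bD(X)$ involves only finitely many non-zero morphisms of $\bV(X)$, and their supports lie in a single invariant entourage. Hence $\bD(X)$ is the filtered union of the $\bD(X_U)$, and (F3) and (L2) apply.
\end{proof}

\subsection{Continuity}

The additional continuity property shown in \cite{BC} follows in the same way. Let $(Y_i)_{i\in I}$ be a filtered family of invariant subsets of $X$. Assume that it is \emph{trapping}: every subset of $X$ which meets each bounded set in a finite set is contained in some $Y_i$.

\begin{prop}
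The morphism $\colim_{i\in I}E(Y_i)\to E(X)$ is an equivalence.
\end{prop}

\begin{proof}
A bounded complex has finitely many non-zero terms, and the support of each lies in some $Y_i$. So $\bD(X)$ is the filtered union of its full subcategories $\bD(Y_i)$. Apply (F3) and (L2).
\end{proof}

\begin{thebibliography}{BEKW20}

\bibitem[BC20]{BC}
U.~Bunke and D.-C.~Cisinski, \emph{A universal coarse $K$-theory}, New York J. Math. 26 (2020); arXiv:1705.05080.

\bibitem[BCKW19]{BCKW}
U.~Bunke, D.-C.~Cisinski, D.~Kasprowski and C.~Winges, \emph{Controlled objects in left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.

\bibitem[BEKW20]{BEKW}
U.~Bunke, A.~Engel, D.~Kasprowski and C.~Winges, \emph{Equivariant coarse homotopy theory and coarse algebraic $K$-homology}, Contemp. Math. 749 (2020); arXiv:1710.04935.

\bibitem[BGT13]{BGT}
A.~J.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013), 733--838.

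\bibitem[Bih07]{Bih}
F.~Bihler, \emph{Vanishing of the KNil groups: localization methods}, arXiv:math/0702320.

\bibitem[BKW18]{BKW}
U.~Bunke, D.~Kasprowski and C.~Winges, \emph{Split injectivity of A-theoretic assembly maps}, arXiv:1811.11864.

\bibitem[Cap19]{Cap}
L.~Caputi, \emph{Cyclic homology for bornological coarse spaces}, arXiv:1907.02849.

\bibitem[CP97]{CP}
M.~C\'ardenas and E.~K.~Pedersen, \emph{On the Karoubi filtration of a category}, $K$-Theory 12 (1997), 165--191.

\bibitem[KS06]{KS}
M.~Kashiwara and P.~Schapira, \emph{Categories and Sheaves}, Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Ran92]{Ran}
A.~Ranicki, \emph{Lower $K$- and $L$-theory}, London Math. Soc. Lecture Note Ser. 178, Cambridge University Press, 1992.

\bibitem[Sch04]{Sch}
M.~Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology 43 (2004), 1089--1103.

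\bibitem[Ver96]{Ver}
J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque 239 (1996).

\bibitem[Wei02]{Wei}
M.~Weiss, \emph{Excision and restriction in controlled $K$-theory}, Forum Math. 14 (2002), 85--119.

\end{thebibliography}

\end{document}
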